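\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathrm E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\NCV}{\mathrm{NCV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal smoothing-parameter selection in penalized regression with within-curve residual dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penalized regression for curves is usually fitted as if all grid values were independent. In simulations, restricted maximum likelihood (REML) then smooths too little, while neighborhood cross-validation (NCV) does not. We prove a finite-sample oracle inequality for NCV in penalized least squares. It holds for any design and mean, any number of penalties, curve blocks or overlapping neighborhoods, and errors with only a finite variance. For independent curves, we determine the exact worst-case price of not knowing the within-curve covariances. If $h$ is the leverage of a curve, the cross-validated predictions come within a factor $(1-h)^{-2}$ of the best fit, and no estimator can guarantee less. If the reported estimate must be a fit to all curves, the optimal factor is $(1+h^2)/(1-h)^2$. Ordinary NCV can miss it by an unbounded ratio; Mallows' criterion with a cluster-jackknife penalty attains it. Finally, in a model with one penalty, we find the design effects at which REML and generalized cross-validation break down. For a periodic cubic spline with AR(1) errors, they correspond to autocorrelations $3/5$ and $3/13$. NCV has no such threshold.
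\end{abstract}

\section{Introduction}

Penalized function-on-function regression expands each effect in a spline basis, stacks the $N$ grid values of $G$ response curves and fits them with several quadratic penalties. Additive models for longitudinal, temporal and spatial data have the same form. The fit ignores dependence between observations, and the smoothing parameters are chosen from the data.

Dependence makes this choice hard, because correlated noise looks like signal (Opsomer, Wang, and Yang 2001). Scheipl (2026) found that REML's relative error for the coefficient surface was two to four times that of curve-blocked NCV under within-curve dependence, and five to seven times on a denser grid. That study recommends NCV for estimating surfaces. Wood (2024) proposes NCV as a general remedy for unmodeled autocorrelation, and Youngman (2026) reports gains over REML for spatial extremes.

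The evidence for these recommendations is empirical. This paper asks whether the smoothing parameters selected by NCV are as good as the best ones, whether any other method could do better without knowing the dependence, and how much dependence REML tolerates. We answer the first two questions for penalized least squares with an arbitrary design and mean, and the third in a model with one penalty.

The NCV minimizer predicts as well as the best member of the whole continuum of smoothing parameters, up to a factor arbitrarily close to one and a logarithmic remainder. The only restriction is a bound on leverage, which the analyst can compute and impose. The number of coefficients may exceed the number of curves, and the leverage need not tend to zero.

Non-negligible leverage has a price, and this price is not a defect of cross-validation. Variation that is independent between curves can be noise or signal, and the two readings call for different fits. The resulting lower bounds match our upper bounds, including their constants. They also single out a corrected criterion for the usual practice of refitting to all curves after selection.

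REML behaves differently. It attains the rate that its penalty is designed for as long as the design effect stays below an explicit threshold. Above the threshold, its error has the order of the unpenalized fit's error. Generalized cross-validation (GCV) has a lower threshold.

We make four contributions. (i) We prove an oracle inequality for NCV with general neighborhoods (Theorem~\ref{thm-general}). (ii) For independent curves, we compare the selected fit with the best fit to all curves, and correct the criterion for refitting (Theorem~\ref{thm-curves}). (iii) We show that the factors in this comparison are optimal (Theorem~\ref{thm-lower}). (iv) We derive the thresholds for REML and GCV, and show that NCV estimates the coefficients at an adaptive rate on both sides of them (Theorem~\ref{thm-reml}).

\emph{Related work.} Leaving out whole curves goes back to Rice and Silverman (1991). The closest earlier result is that of Xu and Huang (2012). They show that this criterion is asymptotically equivalent to the loss at a \emph{nonrandom} smoothing parameter, if the trace of each curve's block of the hat matrix vanishes. This does not control the data-driven minimizer. Li (1987) and, for heteroskedastic errors, Andrews (1991) prove asymptotic optimality of leave-one-out selection from a discrete set under vanishing leverage. Gao et al.\ (2016) treat averages of finitely many fits to clustered data, and Chu and Marron (1991) treat kernel smoothers with autocorrelated errors. Finite-sample results exist for linear smoothers under white noise (Kneip 1994; Arlot and Bach 2009; Bellec and Yang 2020) and for heteroskedastic regressograms (Arlot 2008). We know of no earlier oracle inequality for NCV with several penalties, and of no earlier determination of the best leverage factor.

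Our corrected criterion is a form of robust cross-validation (Robinson and Moyeed 1989; Wood 2024), in which the weight of a stability term is normally left to the analyst. It relies on the same conservativeness of the cluster jackknife that Hansen (2022) proves for standard errors. The proofs combine random decoupling (Vershynin 2018, Section 6.1) with a count of sign patterns (Warren 1968); Balcan et al.\ (2022) also exploit that penalized fits are rational in their tuning parameters. Hart (1991) showed that ordinary cross-validation of kernel smoothers collapses under positive autocorrelation, and Krivobokova and Kauermann (2007) argued that REML is more robust. Krivobokova et al.\ (2018) note that, when correlation is ignored, their oracle smoothing parameter requires a positivity condition that constrains the spline order. Theorem~\ref{thm-reml} gives explicit thresholds and describes the global optimizers on both sides.

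\section{Model, fits and criteria}

\subsection{Model and penalized fit}

We observe $y=\mu+\eps\in\mathbb R^N$. The mean $\mu$ is arbitrary, and the $N\times p$ design $X$, with rows $\mathbf x_a^\top$, is fixed. For positive semidefinite penalties $S_1,\dots,S_q$ and $\lambda\in[0,\infty)^q$, put
\[
M_\lambda=X^\top X+\sum_{r=1}^q\lambda_rS_r,\qquad H_\lambda=XM_\lambda^{-1}X^\top,\qquad
\hat\mu_\lambda=H_\lambda y,\qquad \loss(\lambda)=\|\hat\mu_\lambda-\mu\|^2 .
\]
Norms are Euclidean for vectors and spectral for matrices. A subscript $i$ selects the entries of curve $i$. The \emph{leverage} of curve $i$ is $h_i(\lambda)=\|H_{\lambda,ii}\|$. It is the largest eigenvalue of the curve's block, and can be small when the trace of that block is not.

\subsection{Smoothing-parameter selection}

\emph{NCV.} Each point $a$ has a neighborhood $\mathcal N_a\ni a$. Let $\tilde\mu_{\lambda,a}$ be the prediction at $a$ from the fit without $\mathcal N_a$, and write $\tilde\mu_\lambda=B_\lambda y$. The criterion is
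\[
\NCV(\lambda)=\|y-\tilde\mu_\lambda\|^2 .
\]
It is minimized over a nonrandom set $\Lambda$ on which all deleted fits have unique coefficients and $\|B_\lambda\|\le K$, for some $K\ge1$. We write $\hat\lambda$ for any minimizer. Limits such as infinite smoothing parameters may be added to $\Lambda$, because the inequalities of Appendix~A pass to limits.

\emph{Curve blocks.} If $\mathcal N_a$ is the curve that contains $a$, the deletion formula gives
\begin{equation}\label{eq-del}
\tilde r_i:=y_i-\tilde\mu_i=(I-H_{ii})^{-1}(y_i-\hat\mu_i).
\end{equation}
In this case we require $h_i(\lambda)\le\bar h<1$ for all curves and all $\lambda\in\Lambda$, and take $K=1/(1-\bar h)$.

\emph{A corrected criterion.} For curve blocks, let $\hat\lambda^+$ minimize
\begin{equation}\label{eq-plus}
\NCV^+(\lambda)=\|y-\tilde\mu_\lambda\|^2+\|\hat\mu_\lambda-\tilde\mu_\lambda\|^2
=\|y-\hat\mu_\lambda\|^2+2\sum_i\tilde r_i^\top H_{ii}\tilde r_i .
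\end{equation}
The first form needs only quantities that NCV computes anyway. The second is Mallows' criterion with the covariance penalty estimated by the cluster jackknife (CR3). Ordinary residuals in place of $\tilde r_i$ give the approximation to NCV proposed by Xu and Huang (2012).

\subsection{Errors}

We make one assumption on the errors.

\medskip\noindent\textbf{Condition E.} \emph{The error is a finite sum $\eps=\sum_l\eps^{(l)}$ of independent random vectors. There are events $E_l$, determined by $\eps^{(l)}$, and positive semidefinite matrices $\Gamma_l$ with $\sum_l\Gamma_l\preceq\sigma^2I$, such that for all $v$}
\[
\E\bigl[1_{E_l}\exp(v^\top\eps^{(l)})\bigr]\le\exp(v^\top\Gamma_lv/2).
\]

Let $\pi_0$ be the probability that some $E_l$ fails. Neither the components nor $\sigma$ are used by the criteria. Three cases are covered.
\begin{itemize}
\item \emph{Centered Gaussian components}, such as curves, crossed random effects or the innovations of a time series. Then $\sigma^2=\|\Cov\eps\|$ and $\pi_0=0$.
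\item \emph{Independent binary curves} with $D$ points and any dependence within curves. By Hoeffding's lemma, $\sigma^2=D/4$ and $\pi_0=0$.
\item \emph{Independent centered curves with finite variance.} For any $s>0$, take $E_i=\{\|\eps_i\|\le s\}$ and $\sigma^2=s^2+\max_i\|\Cov\eps_i\|$. This follows from $e^{z-z^2/2}\le1+z+z^2/2$ with $z=v^\top\eps_i$.
\end{itemize}
The dependence that the neighborhoods fail to remove is measured by the \emph{leakage}
\[
\mathcal L(\lambda)=\sum_l\eps^{(l)\top}B_\lambda\eps^{(l)} .
\]
It is zero if each $\mathcal N_a$ contains the support of every component that affects $a$. This is the case for independent curves with curve blocks, and for a moving average whose order does not exceed the radius of the neighborhoods.

\section{Results}

For $\delta,\eta\in(0,1]$, define the remainder
\[
\mathcal R=\frac{C\sigma^2K^2}{\delta}\Bigl\{q\log(2Np)+\log\frac1\eta\Bigr\},
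\]
where $C$ is a universal constant. The proofs are in the appendices.

\subsection{NCV with general neighborhoods}

\begin{theorem}\label{thm-general}
Under Condition E, with probability at least $1-\eta-\pi_0$, for all $\lambda\in\Lambda$,
\[
\|\tilde\mu_{\hat\lambda}-\mu\|^2\le(1+\delta)\|\tilde\mu_\lambda-\mu\|^2+3\,|\mathcal L(\hat\lambda)-\mathcal L(\lambda)|+\mathcal R .
\]
\end{theorem}

The benchmark is the best $\lambda$ for the data at hand. The errors may be heteroskedastic, nonstationary or singular, and the penalties need not commute. The proof uses only that $B_\lambda$ is bounded and rational in $\lambda$. It therefore also covers curve-blocked penalized generalized least squares whose working precision matrices are affine in further parameters, counted in $q$. The working covariance can thus be selected together with the penalties.

\subsection{Independent curves}

We now compare with the fits to all curves. Put
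\[
\varphi(h)=\frac{1+h^2}{(1-h)^2}.
\]

\begin{theorem}\label{thm-curves}
Let Condition E hold with the curves as components, and use curve blocks. With probability at least $1-\eta-\pi_0$, both of the following hold.

(a) The cross-validated predictions satisfy
\[
\|\tilde\mu_{\hat\lambda}-\mu\|^2\le(1+\delta)\inf_{\lambda\in\Lambda}\sum_i\frac{\|\hat\mu_{\lambda,i}-\mu_i\|^2}{\{1-h_i(\lambda)\}^2}+\mathcal R .
\]
The same bound holds for $\loss(\hat\lambda)$ after adding $\sum_i\|H_{\hat\lambda,ii}\,\eps_i\|^2$ on the right.

(b) The fit selected by $\NCV^+$ satisfies
\[
\loss(\hat\lambda^+)\le(1+\delta)\inf_{\lambda\in\Lambda}\sum_i\varphi\{h_i(\lambda)\}\,\|\hat\mu_{\lambda,i}-\mu_i\|^2+\mathcal R .
\]
\end{theorem}

The factors involve the leverage of the fit we compete with, curve by curve; the cap $\bar h$ enters only the remainder. Suppose that the leverages at the best $\lambda$ tend to zero, that $\pi_0\to0$, and that $\sigma^2K^2q\log(2Np)$ is negligible relative to the best loss. Then $\loss(\hat\lambda^+)/\inf_\Lambda\loss(\lambda)\to1$ in probability, whatever the within-curve covariances.

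\subsection{The price of unknown dependence}

For lower bounds, two candidates suffice: a fit $Hy$ and the zero fit, which is the limit of an infinite penalty. Fix $c_0,c_1\ge1$. An estimator $\bar\mu$, possibly nonlinear or randomized, \emph{achieves $(c_0,c_1)$ with remainder $\kappa$} if
\[
P\bigl(\|\bar\mu-\mu\|^2\le\min\{c_0\|\mu\|^2,\;c_1\|Hy-\mu\|^2\}+\kappa\bigr)\ge3/4
\]
for every $\mu$ and all independent centered Gaussian error curves with $\|\Cov\eps_i\|\le1$.

\begin{theorem}\label{thm-lower}
Fix $h\in(0,1)$. Consider a sequence of hat matrices $H$ for which $n\to\infty$ curves have leverage at least $h$, and estimators that achieve $(c_0,c_1)$ with remainder $\kappa=o(n)$.

(a) For every such sequence, $c_1\ge(1-h)^{-1}$.

(b) If $H=hI$, then $c_1\ge(1-h)^{-2}$.

(c) Let each curve have one point, let $n=G$ and $H=hI+(1-h)\mathbf 1\mathbf 1^\top/G$. If $\bar\mu\in\{0,Hy\}$, then $c_1\ge(1+h^2/c_0)/(1-h)^2$.
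\end{theorem}

Part (a) applies to every design: if many curves have non-negligible leverage, no method matches the better candidate. By part (b), no estimator improves the factor in Theorem~\ref{thm-curves}(a) over all designs. By part (c) with $c_0\downarrow1$, no selection rule that is efficient at zero leverage improves the factor $\varphi$ in Theorem~\ref{thm-curves}(b).

The fit in (c) is an intercept plus shrunken curve-level effects: $X=(\mathbf 1,I)$, with ridge penalty $(1-h)/h$ on the second block. It also shows that the correction in \eqref{eq-plus} is needed. For $\mu=G^{-1/4}\mathbf 1$ and standard normal errors, ordinary NCV selects $Hy$ with probability tending to one. Its loss is about $h^2G$, while the zero fit has loss $G^{1/2}$ (Appendix~B.3). NCV cannot see the noise that a curve contributes to its own fitted values.

\subsection{REML and GCV versus NCV}

With the scale profiled out and all coefficients penalized, REML and GCV minimize
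\[
N\log\{y^\top(I-H)y\}-\log\det(I-H)\quad\text{and}\quad N\log\|(I-H)y\|^2-2N\log(1-\tr H/N).
\]
We study them over $\lambda\in[0,\infty]$ as $N\to\infty$, under four assumptions.
\begin{enumerate}
\item[(i)] $X$ has $n$ blocks $X_{\cdot j}$ of $k$ columns, with $k$ fixed. They satisfy $X_{\cdot j}^\top X_{\cdot j'}=Nj^{-\alpha}1\{j=j'\}I_k$, and the entries of $j^{\alpha/2}X_{\cdot j}$ are uniformly bounded. The penalty is $\lambda\sum_jj^{2m}\|\beta_j\|^2$, with $\alpha\ge0$, $m>0$ and $\gamma=\alpha+2m>1$.
\item[(ii)] $\mu=\sum_jX_{\cdot j}\beta_j$, and $\sum_jj^{2\tau}\|\beta_j\|^2$ is bounded for some $\tau\in[m,\gamma-\alpha/2]$.
\item[(iii)] $\eps$ is centered Gaussian, $\|\Cov\eps\|$ is bounded and $\tr\Cov\eps/N\to v_0>0$. The projections $\xi_j=(Nj^{-\alpha})^{-1/2}X_{\cdot j}^\top\eps$ satisfy $\E\|\xi_j\|^2/k\to v>0$ uniformly in $j\le n$.
\item[(iv)] $n/N\to0$ and $n/N^{1/(\gamma+1)}\to\infty$.
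\end{enumerate}
The \emph{design effect} is $d=v/v_0$. The error of the estimated coefficients is $\err(\lambda)=\sum_j\|\hat\beta_{\lambda,j}-\beta_j\|^2$.

\begin{theorem}\label{thm-reml}
Assume (i)--(iv). Let $d^*=\gamma$ for REML and $d^*=2\gamma/(\gamma+1)$ for GCV.

(a) If $d<d^*$, the selected fit has $\err=O_P(N^{-2m/(2m+\alpha+1)})$.

(b) If $d>d^*$, there is a $c>0$ such that the selected fit has $\err\ge c\,n^{\alpha+1}/N$ with probability tending to one.

(c) Let the neighborhoods be symmetric ($c\in\mathcal N_a$ if and only if $a\in\mathcal N_c$), with at most $\omega$ points and $\omega^3n/N\to0$. Let $\eps$ be a sum of independent centered Gaussian components for which $\Xi=\sum_l\sum_a\sum_{c\notin\mathcal N_a}|\eps^{(l)}_a\eps^{(l)}_c|$ has expectation $o(N)$. Then, for every $d$ and every fixed $\delta>0$, NCV satisfies
\[
\loss(\hat\lambda)\le(1+\delta)\inf_\lambda\loss(\lambda)+O_P(\log N),\qquad
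\err(\hat\lambda)=O_P(N^{-2\tau/(2\tau+\alpha+1)}).
\]
\end{theorem}

The rate in (c) is the minimax rate under white noise (Cavalier 2008), and NCV attains it without knowing $\tau$. The order in (b) is that of the unpenalized fit. It diverges if $\alpha>0$ and $n\gg N^{1/(\alpha+1)}$.

\emph{Function-on-function regression.} Let the $G$ curves have $D$ points and a common error covariance $\Sigma$. Expand the surface in $n$ principal components of the covariate, with bounded standardized scores that are orthogonal in the sample and have variances $j^{-\alpha}$. Along $t$, use $k$ basis vectors, the orthonormal columns of a matrix $\Phi$. Then $\err$ is the squared error of the surface, $\Xi=0$ for curve blocks, and
\[
d=\frac Dk\cdot\frac{\tr(\Phi^\top\Sigma\Phi)}{\tr\Sigma}.
\]
If the basis captures a fixed share of the residual variance, $d$ is proportional to $D$, so a dense enough grid breaks REML. The simulation of Scheipl (2026) corresponds to $\alpha=2$, $m=1$ and thus $d^*=4$, with $D/k\approx6$ and $24$. It has two surface penalties and a random design, so this comparison is only indicative.

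\emph{A single series.} Let $X_{\cdot j}$ hold $\sqrt2$ times the sine and cosine at frequency $j$. This is a periodic spline of order $m$, with $\alpha=0$. For stationary AR(1) errors with autocorrelation $\rho$, $d=(1+\rho)/(1-\rho)$. For the cubic spline ($m=2$), REML therefore breaks down above $\rho=3/5$ and GCV above $\rho=3/13$. For $m=1$, REML's threshold is $\rho=1/3$, the value above which exponential smoothing forecasts an AR(1) series better than its mean (Cox 1961). With the innovations as components and neighborhoods of radius $\omega'$, $\E\Xi\le CN|\rho|^{\omega'}$. Part (c) thus applies for every $|\rho|<1$ if $\omega'$ grows slowly enough.

\section{Recommendations}

\begin{enumerate}
\item \textbf{Select by NCV, with a cap on leverage.} No model for the dependence is needed, provided that the neighborhoods contain it (Theorem~\ref{thm-general}).
\item \textbf{With curve blocks, add the stability term when reporting the fit to all curves.} It costs almost nothing and gives the optimal guarantee (Theorems~\ref{thm-curves} and~\ref{thm-lower}). It matters when the model has curve-level effects.
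\item \textbf{Do not rely on REML when the grid is much finer than the basis.} Its tolerance for dependence is larger than that of GCV, but finite (Theorem~\ref{thm-reml}).
\end{enumerate}

\section{Discussion}

Under unknown within-curve dependence, leaving out curves is minimax optimal for tuning penalized least squares, and the unavoidable loss is an explicit function of the leverage. The results have the following limits.
\begin{itemize}
\item \emph{Linear fits.} The responses may be binary or heavy-tailed, but the fit is penalized least squares. Other link functions, and the one-step approximation used with them, are not covered.
\item \emph{Loss.} Theorems~\ref{thm-general}--\ref{thm-lower} concern fitted values. The error of the coefficient surface is bounded only in the diagonal model of Theorem~\ref{thm-reml}, which leaves out the boundary $d=d^*$.
\item \emph{Lower bounds.} They allow an arbitrary mean, and parts (b) and (c) concern particular pairs of candidates. Smaller factors may be possible if the mean is known to lie in a small subspace. We do not claim that the remainder is sharp.
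\item \emph{Inference.} We do not construct intervals. The question of Scheipl (2026) about calibrated intervals around the NCV estimate is not settled here.
\end{itemize}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. 1991. Asymptotic optimality of generalized $C_L$, cross-validation, and generalized cross-validation in regression with heteroskedastic errors. \emph{J. Econometrics} 47: 359--377.

Arlot, S. 2008. V-fold cross-validation improved: V-fold penalization. arXiv:0802.0566.

Arlot, S., and F. Bach. 2009. Data-driven calibration of linear estimators with minimal penalties. arXiv:0909.1884.

Balcan, M.-F., M. Khodak, D. Sharma, and A. Talwalkar. 2022. Provably tuning the ElasticNet across instances. \emph{Adv. Neural Inf. Process. Syst.} 35.

Bellec, P. C., and D. Yang. 2020. The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. \emph{Proc. 37th Int. Conf. Machine Learning}.

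Cavalier, L. 2008. Nonparametric statistical inverse problems. \emph{Inverse Problems} 24: 034004.

Chu, C.-K., and J. S. Marron. 1991. Comparison of two bandwidth selectors with dependent errors. \emph{Ann. Statist.} 19: 1906--1918.

Cox, D. R. 1961. Prediction by exponentially weighted moving averages and related methods. \emph{J. R. Stat. Soc. B} 23: 414--422.

Gao, Y., X. Zhang, S. Wang, and G. Zou. 2016. Model averaging based on leave-subject-out cross-validation. \emph{J. Econometrics} 192: 139--151.

Goldberg, P. W., and M. R. Jerrum. 1995. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18: 131--148.

Hansen, B. E. 2022. Jackknife standard errors for clustered regression. Working paper, University of Wisconsin.

Hart, J. D. 1991. Kernel regression estimation with time series errors. \emph{J. R. Stat. Soc. B} 53: 173--187.

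Kneip, A. 1994. Ordered linear smoothers. \emph{Ann. Statist.} 22: 835--866.

Krivobokova, T., and G. Kauermann. 2007. A note on penalized spline smoothing with correlated errors. \emph{J. Amer. Statist. Assoc.} 102: 1328--1337.

Krivobokova, T., P. Serra, F. Rosales, and K. Klockmann. 2018. Adaptive non-parametric estimation of mean and autocovariance in regression with dependent errors. arXiv:1812.06948.

Laurent, B., and P. Massart. 2000. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28: 1302--1338.

Li, K.-C. 1987. Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. \emph{Ann. Statist.} 15: 958--975.

Opsomer, J., Y. Wang, and Y. Yang. 2001. Nonparametric regression with correlated errors. \emph{Statist. Sci.} 16: 134--153.

Rice, J. A., and B. W. Silverman. 1991. Estimating the mean and covariance structure nonparametrically when the data are curves. \emph{J. R. Stat. Soc. B} 53: 233--243.

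Robinson, T., and R. Moyeed. 1989. Making robust the cross-validatory choice of smoothing parameter in spline smoothing regression. \emph{Comm. Statist. Theory Methods} 18: 523--539.

Scheipl, F. 2026. Estimation and inference in penalized function-on-function regression with within-curve residual dependence. arXiv:2610.04677.

Vershynin, R. 2018. \emph{High-Dimensional Probability}. Cambridge University Press.

Warren, H. E. 1968. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133: 167--178.

Wood, S. N. 2024. On neighbourhood cross validation. arXiv:2404.16490.

Xu, G., and J. Z. Huang. 2012. Asymptotic optimality and efficient computation of the leave-subject-out cross-validation. \emph{Ann. Statist.} 40: 3003--3030.

Youngman, B. D. 2026. Blocked cross-validation for generalized additive extreme value models of dependent data. arXiv:2612.10966.
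\endgroup

\appendix

\section{A uniform self-normalized inequality}

Assume Condition E, and rescale so that $\sigma=1$. Let $E=\bigcap_lE_l$. A statement holds \emph{up to probability $\eta$} if the part of $E$ on which it fails has probability at most $\eta$. For a matrix $A$, put
\[
U(A)=\sum_{l\ne l'}\eps^{(l)\top}A\eps^{(l')}=\eps^\top A\eps-\sum_l\eps^{(l)\top}A\eps^{(l)} .
\]

\subsection{Fixed matrices}

The next bound is in terms of the realized $\|B\eps\|^2$. This is why no lower bound on the error covariance is needed.

\begin{lemma}\label{lem-fixed}
Let $\|B\|\le K$, $\|F\|\le1$ and $\delta,x>0$. Up to probability $3e^{-x}$,
\[
|U(F^\top B)|\le\delta\|B\eps\|^2+(3\delta K^2+6/\delta)x .
\]
\end{lemma}

\begin{proof}
Let $S$ contain each component independently with probability $1/2$, and let $\eps_S=\sum_{l\in S}\eps^{(l)}$. Write $\E_S$ for the average over $S$ and $V=\sum_l\|B\eps^{(l)}\|^2$. Then
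\[
U(A)=4\E_S\ip{\eps_S}{A\eps_{S^c}},\qquad 4\E_S\|B\eps_{S^c}\|^2=\|B\eps\|^2+V .
\]
Fix $t>0$. Given $S$ and the components outside $S$, Condition E applies to $\eps_S$ with $v=4tA\eps_{S^c}$. With Jensen's inequality over $S$, this gives
\[
\E\bigl[1_E\exp\{tU(A)-8t^2\E_S\|A\eps_{S^c}\|^2\}\bigr]\le1 .
\]
Take $A=QB$ for a matrix $Q$. By Markov's inequality, up to probability $e^{-x}$,
\begin{equation}\label{eq-dec}
U(QB)\le2t\|Q\|^2(\|B\eps\|^2+V)+x/t .
\end{equation}
First use $Q=-B^\top$ and $t=1/(6K^2)$. Since $U(-B^\top B)=V-\|B\eps\|^2$, we obtain $V\le2\|B\eps\|^2+9K^2x$. Then use $Q=\pm F^\top$ and $t=\delta/6$, and insert this bound on $V$.
\end{proof}

\subsection{Rational families}

We use Warren's theorem in the following form (Goldberg and Jerrum 1995). For $m'\ge q$, any $m'$ polynomials of degree at most $d'$ in $q$ real variables take at most $(8ed'm'/q)^q$ sign patterns in $\{-1,0,1\}^{m'}$. In particular, the number of patterns is at most $(8ed'm')^q$ for every $m'\ge1$.

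\begin{proposition}\label{prop-unif}
Let the entries of $b_\lambda\in\mathbb R^N$ and $B_\lambda,F_\lambda\in\mathbb R^{N\times N}$ be ratios of polynomials in $\lambda\in\Lambda\subset\mathbb R^q$ of degree at most $d_0$, with positive denominators. Let $\|B_\lambda\|\le K$, $\|F_\lambda\|\le1$, $\delta>0$ and
\[
x=\log(9/\eta)+q\log(144e\,d_0N^4).
\]
Up to probability $\eta$, for all $\lambda\in\Lambda$ and $\mathbf e=b+B\eps$,
\begin{align}
\|\mathbf e\|^2&\ge\tfrac12\|b\|^2+\|B\eps\|^2-128K^2x,\label{eq-low}\\
|\ip{F\eps}{b}+U(F^\top B)|&\le\delta\|\mathbf e\|^2+155(\delta K^2+1/\delta)x .\label{eq-unif}
\end{align}
\end{proposition}

\begin{proof}
\emph{Cells.} Let $t$ range over the multiples of $N^{-2}$ in $[-1,1]$. Partition $\Lambda$ by the signs of $f-t$, for all entries $f$ of $B/K$ and $F$, and by the signs of $b_a-tb_c$, for all $a,c$. These are the signs of at most $9N^4$ polynomials of degree at most $2d_0$. Hence there are at most $(144e\,d_0N^4)^q$ cells.

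Choose one point in each cell and mark its quantities by a subscript $0$. Within the cell, entries of $B/K$ and $F$ vary by at most $N^{-2}$, so
\[
\|B-B_0\|\le K/N,\qquad\|F-F_0\|\le1/N .
\]
Either $b=0$ throughout the cell, or one coordinate $b_c\ne0$ has maximal modulus throughout. In the second case put $w=b/b_c$. Its entries vary by at most $N^{-2}$ and $\|w\|\ge1$, so $\|w-w_0\|\le\|w\|/N$.

\emph{Events.} For a standard normal vector $g$,
\[
\E\bigl[1_{E_l}e^{\|\eps^{(l)}\|^2/4}\bigr]=\E\bigl[1_{E_l}e^{g^\top\eps^{(l)}/\sqrt2}\bigr]\le\det(I-\Gamma_l/2)^{-1/2}\le2^{\tr\Gamma_l/2},
\]
because $\Gamma_l\preceq I$. Since $\sum_l\tr\Gamma_l\le N$, we have $\sum_l\|\eps^{(l)}\|^2\le6Nx$ up to probability $e^{-x}$. The same argument gives $\|\eps\|^2\le6Nx$. In each cell, we also require Lemma~\ref{lem-fixed} for $(B_0,F_0)$ and, if $b_0\ne0$, the sub-Gaussian bounds
\[
|\ip{F_0\eps}{w_0}|\le\sqrt{2x}\,\|w_0\|,\qquad|\ip{B_0\eps}{w_0}|\le K\sqrt{2x}\,\|w_0\| .
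\]
This costs $7e^{-x}$ per cell, so all these statements hold together up to probability $\eta$.

\emph{Linear terms.} For every $\lambda$ in a cell,
\[
|\ip{F\eps}{w}|\le2\sqrt{2x}\,\|w\|+2\|w\|\,\|\eps\|/N\le8\sqrt x\,\|w\| .
\]
The same holds for $B/K$. By homogeneity, $|\ip{F\eps}{b}|\le8\sqrt x\,\|b\|$ and $|\ip{B\eps}{b}|\le8K\sqrt x\,\|b\|$. The second bound gives \eqref{eq-low}. The first gives $|\ip{F\eps}{b}|\le\delta\|b\|^2/2+32x/\delta$.

\emph{Quadratic term.} Since $\|F^\top B-F_0^\top B_0\|\le2K/N$, the two values of $U$ differ by at most $24Kx\le12(\delta K^2+1/\delta)x$. Also $\|B_0\eps\|^2\le\|B\eps\|^2+12K^2x$. Therefore
\[
|U(F^\top B)|\le\delta\|B\eps\|^2+(27\delta K^2+18/\delta)x .
\]
Add the bound on the linear term and use \eqref{eq-low}.
\end{proof}

\section{Proofs of the oracle inequalities and lower bounds}

Write $\mathbf e=\tilde\mu-\mu=b+B\eps$ with $b=(B-I)\mu$. The entries of $B$ are $B_{ac}=0$ for $c\in\mathcal N_a$, and otherwise
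\begin{equation}\label{eq-B}
B_{ac}=\mathbf x_a^\top(M-X_{\mathcal N_a}^\top X_{\mathcal N_a})^{-1}\mathbf x_c .
\end{equation}
By Cramer's rule, $B$ and $b$ satisfy the assumptions of Proposition~\ref{prop-unif} with $d_0=p$. Below, $\mathcal R'$ denotes quantities of the form $\mathcal R$ with other universal constants.

\subsection{Proof of Theorem~\ref{thm-general}}

Expanding $\|\eps-\mathbf e\|^2$ gives
\[
\NCV-\|\eps\|^2=\|\mathbf e\|^2-2\{\ip{\eps}{b}+U(B)\}-2\mathcal L .
\]
Apply \eqref{eq-unif} with $F=I$ and $\delta/6$. Since $\NCV(\hat\lambda)\le\NCV(\lambda)$,
\[
(1-\delta/3)\|\mathbf e_{\hat\lambda}\|^2\le(1+\delta/3)\|\mathbf e_\lambda\|^2+2|\mathcal L(\hat\lambda)-\mathcal L(\lambda)|+\mathcal R' .
\]
Divide by $1-\delta/3$. \qed

\subsection{Proof of Theorem~\ref{thm-curves}}

Let $L$ be the block-diagonal part of $H$ and $T=(I-L)^{-1}$. Then $0\preceq L\preceq\bar hI$. By \eqref{eq-del}, $B=T(H-L)$, so $\|B\|\le K$, and
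\[
u:=\hat\mu-\mu=(I-L)\mathbf e+L\eps,\qquad\hat\mu-\tilde\mu=L(\eps-\mathbf e).
\]
Put $Z=\|\mathbf e\|^2+\|L\mathbf e\|^2+\|L\eps\|^2$. Expanding squares, and using $\|(I-L)\mathbf e\|\le\|\mathbf e\|$ and $\|LT\eps\|\ge\|L\eps\|$, we get
\begin{align}
\NCV-\|\eps\|^2&=\|\mathbf e\|^2-2\ip{\eps}{\mathbf e},\label{i1}\\
\NCV^+-\|\eps\|^2&=Z-2\ip{(I+L^2)\eps}{\mathbf e},\label{i2}\\
\|u\|^2&\le\|\mathbf e\|^2+\|L\eps\|^2+2\ip{L(I-L)\eps}{\mathbf e},\label{i3}\\
\|Tu\|^2&\ge\|\mathbf e\|^2+2\ip{LT\eps}{\mathbf e},\label{i4}\\
\|Tu\|^2+\|LTu\|^2&\ge Z+2\ip{(L+L^3)T\eps}{\mathbf e}.\label{i5}
\end{align}
Each inner product has the form $\ip{F\eps}{\mathbf e}$, where $F$ is block-diagonal and $\|F\|\le2K$. The blocks of $L$ and $T$ are $X_iM^{-1}X_i^\top$ and $I+X_i(M-X_i^\top X_i)^{-1}X_i^\top$, so the entries of $F$ are rational of degree at most $4p$. The diagonal blocks of $F^\top B$ vanish, hence $\ip{F\eps}{\mathbf e}=\ip{F\eps}{b}+U(F^\top B)$.

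Let $\delta'=\delta/8$. Apply \eqref{eq-unif} to each of the five matrices $F/(2K)$, with $\delta'/(4K)$ and $\eta/5$. Up to probability $\eta$, for all five and all $\lambda$,
\[
2|\ip{F\eps}{\mathbf e}|\le\delta'\|\mathbf e\|^2+\mathcal R'\le\delta'Z+\mathcal R' .
\]
Now \eqref{i1} and \eqref{i4} give the first of the following bounds, and \eqref{i2} and \eqref{i5} the second:
\[
\|\mathbf e_{\hat\lambda}\|^2\le\frac{1+\delta'}{(1-\delta')^2}\|Tu\|^2+\mathcal R',\qquad
Z_{\hat\lambda^+}\le\frac{1+\delta'}{(1-\delta')^2}\bigl(\|Tu\|^2+\|LTu\|^2\bigr)+\mathcal R' .
\]
The right sides may be evaluated at any $\lambda\in\Lambda$. By \eqref{i3}, at every $\lambda$,
\[
\|u\|^2\le(1+\delta')\|\mathbf e\|^2+\|L\eps\|^2+\mathcal R'\le(1+\delta')Z+\mathcal R' .
\]
Finally, $\{(1+\delta')/(1-\delta')\}^2\le1+\delta$. On curve $i$, $T^2\preceq(1-h_i)^{-2}I$ and $(I+L^2)T^2\preceq\varphi(h_i)I$. \qed

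\subsection{Proof of Theorem~\ref{thm-lower}}

For each of the $n$ curves, take a unit eigenvector of $H_{ii}$ for its largest eigenvalue, padded with zeros. Let $W$ have these orthonormal columns, and let $y=\mu_0+Wz$ with $z\sim N(0,I_n)$.

These data have two readings. In the first, the mean is $\mu_0$ and the errors are $Wz$. In the second, conditionally on $z$, the mean is $y$ and the errors are zero. The guarantee applies to both, so with probability at least $1/2$,
\begin{equation}\label{eq-both}
\|\bar\mu-\mu_0\|^2\le c_0\|\mu_0\|^2+\kappa\quad\text{and}\quad\|\bar\mu-y\|^2\le c_1\|(I-H)y\|^2+\kappa .
\end{equation}

(a) Take $\mu_0=0$. Since $\|y\|^2=n+o_P(n)$, the first inequality gives $\|\bar\mu-y\|^2\ge n-o_P(n)$. Since $(I-H)^2\preceq I-H$, the variable $\|(I-H)y\|^2$ has mean at most $n(1-h)$ and variance at most $2n$. The second inequality then forces $c_1(1-h)\ge1$.

(b) The argument is the same, with $\|(I-H)y\|^2=(1-h)^2\|y\|^2$.

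(c) Here $W=I$. Take $\mu_0=s\mathbf 1$ with $c_0s^2<h^2$. Since $\|Hy-\mu_0\|^2=h^2G+o_P(G)$, the first inequality in \eqref{eq-both} forces $\bar\mu=0$, outside an event of vanishing probability. The second then reads $(1+s^2)G\le c_1(1-h)^2G+o_P(G)$. Let $s^2\uparrow h^2/c_0$. \qed

\medskip
For the example after Theorem~\ref{thm-lower}, the deleted prediction of the fit $Hy$ is the mean of the other observations. Its criterion is therefore $\{G/(G-1)\}^2\|\eps-\bar\eps\mathbf 1\|^2=\|\eps\|^2+O_P(1)$. The zero fit has criterion $\|\eps\|^2+G^{1/2}+O_P(G^{1/4})$. Thus NCV selects $Hy$, whose loss is $\|H\eps\|^2=h^2G+o_P(G)$.

\section{Proof of Theorem~\ref{thm-reml}}

Constants may now depend on the quantities fixed in (i)--(iv), and $\eta$ is a small fixed number. Index the fits by $J=(N/\lambda)^{1/\gamma}$. Put $f(t)=1/(1+t^\gamma)$, $f_j=f(j/J)$ and $\vartheta_j=(Nj^{-\alpha})^{1/2}\beta_j$. The error of block $j$ on the scale of the fitted values is $u_j=f_j\xi_j-(1-f_j)\vartheta_j$, so
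\[
\loss(J)=\sum_j\|u_j\|^2,\qquad\err(J)=N^{-1}\sum_jj^\alpha\|u_j\|^2 .
\]
With $\bar J=\min(J,n)$, we have $\sum_jf_j\le C\bar J$ and $\sum_jf_j^2\ge(\bar J-1)/4$.

\subsection{Uniform bounds}

Uniformly over nonincreasing $c_j\in[0,1]$ and nondecreasing $c_j'\in[0,1]$,
\begin{align}
\Bigl|\sum_jc_j(\|\xi_j\|^2-kv)\Bigr|&\le\eta kv\sum_jc_j+O_P(1),\label{c1}\\
2\Bigl|\sum_jc_j'\ip{\vartheta_j}{\xi_j}\Bigr|&\le\eta\sum_jc_j'\|\vartheta_j\|^2+O_P(1).\label{c2}
\end{align}
By summation by parts, it suffices to check this for the weights $1\{j\le n'\}$ and $1\{j\ge n'\}$. Note that $\Cov\xi\preceq\sigma^2I$ with $\sigma^2=\|\Cov\eps\|$.

The sum $\sum_{j\le n'}\|\xi_j\|^2$ deviates from its mean by more than $2\sigma^2(\sqrt{kn'x}+x)$ with probability at most $2e^{-x}$ (Laurent and Massart 2000, Lemma 1). Taking $x=x_0+2\log n'$ and summing over $n'$ gives \eqref{c1}.

For \eqref{c2}, consider the maximum over $n'\le n+1$ of $2|\sum_{j\ge n'}\ip{\vartheta_j}{\xi_j}|-\eta\sum_{j\ge n'}\|\vartheta_j\|^2$. It is a nonnegative convex function of $\xi$. Its expectation does not decrease if we add an independent centered Gaussian vector that makes the covariance $\sigma^2I$. In that case the maximal inequality for exponential martingales bounds its tail at $x$ by $2\exp\{-\eta x/(2\sigma^2)\}$. So its expectation is bounded.

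Next apply \eqref{eq-low} with $B=H$ and $b=(H-I)\mu$. This gives $\loss(J)\ge\sum_jf_j^2\|\xi_j\|^2-O_P(\log N)$. With \eqref{c1}, uniformly in $J$,
\begin{equation}\label{c3}
\bar J\le C\loss(J)+O_P(\log N).
\end{equation}

\begin{lemma}\label{lem-transfer}
Let $J_\tau=N^{1/(2\tau+\alpha+1)}$. Then $\loss(J_\tau)=O_P(J_\tau)$. If a random $\hat J$ has $\loss(\hat J)=O_P(J_\tau)$, then $\err(\hat J)=O_P(J_\tau^{-2\tau})$. The same holds with $m$ in place of $\tau$.
\end{lemma}

\begin{proof}
Since $2\tau+\alpha\le2\gamma$, we have $(1-f_j)^2\le(j/J)^{2\tau+\alpha}$. The squared bias at $J_\tau$ is thus at most $CNJ_\tau^{-2\tau-\alpha}=CJ_\tau$, and the variance is at most $CJ_\tau$. By \eqref{c3} and $n/J_\tau\to\infty$, $\hat J=O_P(J_\tau)$. Splitting the sum at $J_\tau$ gives
\[
\err(\hat J)\le\frac{J_\tau^\alpha}N\loss(\hat J)+2\sum_{j>J_\tau}\|\beta_j\|^2+\frac{2\hat J^{2\gamma}}N\sum_{j>J_\tau}j^{\alpha-2\gamma}\|\xi_j\|^2 .
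\]
As $2\gamma-\alpha>1$ and $J_\tau^{\alpha+1}/N=J_\tau^{-2\tau}$, each term is $O_P(J_\tau^{-2\tau})$. Assumption (ii) for $\tau$ implies it for $m$.
\end{proof}

\subsection{REML and GCV}

Define $g=f$ and $\pi=-\log(1-f)$ for REML, and $g=2f-f^2$ and $\pi=2f$ for GCV. Let $g_j$ and $\pi_j$ be their values at $j/J$, and let $S_g$ and $S_\pi$ be the sums over $j\le n$. Put
\[
S_\vartheta(J)=\sum_j(1-g_j)\|\vartheta_j\|^2\le CNJ^{-\gamma}.
\]
Up to a term that does not depend on $J$, both criteria equal
\[
\Psi(J)=N\log\{1+\Delta(J)/\|\eps\|^2\}+\{1+o(1)\}\,kS_\pi(J),
\]
where the $o(1)$ is uniform by $n/N\to0$, and
\[
\Delta=S_\vartheta+2\sum_j(1-g_j)\ip{\vartheta_j}{\xi_j}-\sum_jg_j\|\xi_j\|^2 .
\]
Also $\|\eps\|^2/N\to v_0$ in probability. By \eqref{c1} and \eqref{c2}, uniformly in $J$,
\begin{equation}\label{c4}
|\Delta-S_\vartheta+kvS_g|\le\eta(S_\vartheta+kvS_g)+O_P(1).
\end{equation}
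Integration by parts on $(0,\infty)$ gives $\int-\log(1-f)=\gamma\int f$ and $\int f(1-f)=\gamma^{-1}\int f$. Hence, for both criteria,
\[
d^*=\int_0^\infty\pi\Big/\int_0^\infty g .
\]

Let $\hat J$ minimize $\Psi$. By \eqref{c4}, $\Psi(\hat J)\le\Psi(J_m)\le O_P(J_m)$ and $\Delta(\hat J)\ge-O_P(n)$. Since $S_\pi\ge0$, it follows that $\Delta(\hat J)=o_P(N)$. We may therefore linearize the logarithm at $\hat J$. With probability tending to one,
\begin{equation}\label{c5}
\{1+o_P(1)\}\Psi(\hat J)\ge\frac{1-\eta}{v_0}S_\vartheta(\hat J)+k\bigl\{(1-\eta)S_\pi(\hat J)-(1+\eta)\,d\,S_g(\hat J)\bigr\}-O_P(1).
\end{equation}

(a) The ratio $\pi/g$ increases with $f$, so it decreases in $j$. Thus $S_\pi/S_g$ is at least the ratio of the sums over all $j\ge1$. As $J\to\infty$, this ratio of Riemann sums tends to $d^*$. For bounded $J$, $S_g$ is bounded. Hence $S_\pi\ge(d^*-\eta)S_g-C$ for all $J$ and $n$. If $d<d^*$ and $\eta$ is small, \eqref{c5} gives $S_\vartheta(\hat J)+S_g(\hat J)=O_P(J_m)$. Since $(1-f_j)^2\le1-g_j$ and $f_j^2\le g_j$, \eqref{c1} shows that $\loss(\hat J)=O_P(J_m)$. Apply Lemma~\ref{lem-transfer}.

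(b) If $d>d^*$, choose $c_1$ and $\eta$ so small that $\int_0^{1/c_1}\pi<(1-\eta)\,d\int_0^{1/c_1}g$. By (iv), $S_\vartheta(c_1n)=o(n)$. Using $\log(1+t)\le t$ and \eqref{c4}, we find $\Psi(c_1n)\le-c_2n$ with probability tending to one, for some $c_2>0$. On the other hand, \eqref{c5} gives $\Psi(\hat J)\ge-C\hat J-O_P(1)$. So $\hat J\ge c_3n$ with probability tending to one, for some $c_3\in(0,1]$.

For $j\le c_3n$, we then have $f_j\ge1/2$ and $(1-f_j)^2\le\{j/(c_3n)\}^{2m}$. Therefore
\[
\err(\hat J)\ge\frac1{8N}\sum_{j\le c_3n}j^\alpha\|\xi_j\|^2-Cn^{-2m}.
\]
By \eqref{c1}, the terms with $j>c_3n/2$ alone make the first expression at least a positive multiple of $n^{\alpha+1}/N$. The second is $o(n^{\alpha+1}/N)$ by (iv).

\subsection{NCV}

By (i), $\max_aH_{aa}\le C\bar J/N$. So the block $H_{\mathcal N}$ of any neighborhood has norm at most $\ell=C\omega\bar J/N$, which is below $1/2$ for large $N$. The deletion formula shows that $\hat\mu_a-\tilde\mu_a$ is the entry at $a$ of $H_{\mathcal N}(I-H_{\mathcal N})^{-1}(y-\hat\mu)_{\mathcal N}$, with $\mathcal N=\mathcal N_a$. Each point lies in at most $\omega$ neighborhoods, so $\|H-B\|\le2\ell\sqrt\omega$. In particular, $K=2$ is admissible for all $\lambda$. Since $\|y\|^2=O_P(N)$, uniformly in $J$,
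\[
\|\hat\mu-\tilde\mu\|^2\le C\omega^3\bar J^2\|y\|^2/N^2=o_P(1)\,\bar J .
\]
Moreover, $M-X_{\mathcal N}^\top X_{\mathcal N}\succeq M/2$. By \eqref{eq-B}, $|B_{ac}|\le2\max_aH_{aa}$, and thus $|\mathcal L|\le C\bar J\,\Xi/N=o_P(1)\,\bar J$.

By \eqref{c3}, both $\|\hat\mu-\tilde\mu\|^2$ and $|\mathcal L|$ are $o_P(1)\{\loss(J)+\log N\}$, uniformly in $J$. Theorem~\ref{thm-general} with $\delta/2$ (for $\delta\le1$) and the triangle inequality now give the bound on $\loss(\hat\lambda)$. The bound on $\err(\hat\lambda)$ follows from Lemma~\ref{lem-transfer}. \qed

\end{document}
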